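\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}
\title{Intervals in the Distance Sets of Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

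\begin{document}

\begin{abstract} The distance set of a planar self-similar set of positive length contains an interval. For an arbitrary planar self-similar set $K$, the distance set has Hausdorff dimension $\min\{1,\dim(K-K)\}$, and it has positive length if $\dim(K-K)>1$.
\end{abstract}

\maketitle

\section{Introduction}

How large must a compact set $B\subset\R^2$ be in order that its \emph{distance set} $D(B)=\{|x-y| : x,y\in B\}$ be large? The question goes back to K. Falconer \cite{Fa}, and it has three versions of increasing strength: one may ask that $D(B)$ have dimension one, that it have positive length, or that it contain an interval. Throughout, $\dim$ stands for Hausdorff dimension.

Falconer conjectured that $\dim B>1$ suffices for positive length. L. Guth, A. Iosevich, Y. Ou and H. Wang \cite{GIOW} reached the threshold $5/4$, and a recent preprint of OpenAI \cite{OA} proves the conjecture; see also \cite{BIY} and \cite{ILL}. These results do not cover the critical value $\dim B=1$. There, P. Shmerkin and Wang \cite{SW} obtained $\dim D(B)=1$ when the packing dimension of $B$ also equals one. For intervals, the classical sufficient condition is $\dim B>3/2$, due to P. Mattila and P. Sj\"olin \cite{MS}. Intervals have also been found for special classes of sets, for example by M. Rams and K. Simon \cite{RaS} for fractal percolation, and by H. Yu \cite{Yu} for missing digit sets of large Fourier $\ell^1$-dimension.

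This paper concerns self-similar sets $K\subset\R^2$. T. Orponen \cite{Or} proved that $\calH^1(K)>0$ implies $\dim D(K)=1$. B. B\'ar\'any \cite{Ba} weakened the hypothesis to $\dim K\geq1$, by means of the following result, which builds on \cite{HS}, \cite{Ho} and \cite{BLZ}.

\begin{thm}[Special case of a theorem in {\cite[\S2]{Ba}}]\label{barany} If $M\subset\R^2\setminus\{0\}$ is a self-similar set not contained in a line, then $\dim\{|z| : z\in M\}=\min\{1,\dim M\}$.
\end{thm}

Our main result keeps Orponen's hypothesis and replaces the weakest of the three conclusions by the strongest.

\begin{thm}\label{main} If $K\subset\R^2$ is self-similar and $\calH^1(K)>0$, then $D(K)$ contains an interval. In fact, $D(K)$ is the closure of its interior.
\end{thm}

The second result removes the hypothesis altogether and determines the dimension of the distance set.

\begin{thm}\label{general} Let $K\subset\R^2$ be any self-similar set.
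\begin{itemize}
\item[(a)] We have $\dim D(K)=\min\{1,\dim(K-K)\}$.
\item[(b)] If $\dim(K-K)>1$, then $D(K)$ has positive length. This applies whenever $\dim K\geq1$ and $K$ is not contained in a line.
\item[(c)] Suppose that two of the contraction ratios satisfy $\log r_1/\log r_2\notin\mathbb{Q}$. Then $\dim D(K)=\min\{1,2\dim K\}$. If, moreover, $\dim K>1/2$ and $K$ is not contained in a line, then $D(K)$ has positive length.
\end{itemize}
\end{thm}

Neither theorem assumes a separation condition, and rotations and reflections are unrestricted. Theorem \ref{main} is sharp in two ways: $\calH^1$ cannot be replaced by $\calH^s$ for any $s<1$, and $D(K)$ need not contain an interval of the form $[0,\eps]$; see Remark \ref{sharp}. The natural common strengthening of the two theorems would say that $\dim(K-K)>1$ always produces an interval. We have not been able to prove this.

Theorem \ref{general} is proved in \S4, by locating large self-similar sets inside $K-K$. The main work is the proof of Theorem \ref{main} in \S5. In dimension one, typical projections of the natural measure are almost in $L^2$, and this bounds the density of distances at scale $\delta$ by $\delta^{-\eps}$. Continuity of the density requires a power gain instead. One obstacle is that two pieces of $K$ may be translates of each other, so that a single difference $x-y$ occurs too often. We damp such pairs $(x,y)$ by a weight that is mild enough to preserve the $L^2$ bounds. The Cauchy--Schwarz inequality then reduces the problem to one about lines through a fixed point. There we gain a power, because the directions spanned by the remaining pairs at any one distance branch at almost all scales.

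\section{Acknowledgements}

Several ideas below are borrowed. Viewing a small copy of $K$ from a distant point in a good direction is Orponen's device \cite{Or}. Homogeneous subsystems come from Y. Peres and Shmerkin \cite{PS}, and multiplying $L^2$ bounds along the orbit of a rotation comes from \cite{NPS}. Reserving some digits to supply Fourier decay is due to Shmerkin \cite{Sh1}, and $L^1$ norms of Littlewood--Paley pieces are used to prove absolute continuity in \cite{ARW} and \cite{JS}. Lemma \ref{flat} and its consequences are elementary variants of the flattening theorems in \cite{RS} and \cite{Kh}. Additive energy bounds for regular sets go back to \cite{DZ}.

\section{Definitions, and some tools}

We identify $\R^2$ with $\CC$, write $x\cdot y$ for the scalar product, and put $\pi_e(x)=e\cdot x$ for $e\in S^1$. The reflection of a measure $\nu$ in the origin is $\tilde\nu$. The notation $a\lesssim b$ means $a\leq Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. The letter $K$ denotes the attractor of finitely many contracting similitudes of the plane. We assume that $K$ is not a single point, and that $0\in K\subset B(0,1/4)$.

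\begin{definition}[Words and digits] A \emph{word} is a composition of generators of $K$ that preserves orientation. It has the form $z\mapsto\lambda z+a$, and $\lambda$ is its \emph{multiplier}. For $0<|\lambda|<1$ and a finite set $A\subset\CC$ of \emph{digits}, let
\[ K(\lambda,A)=\Big\{\sum_{j\geq0}\lambda^ja_j : a_j\in A\Big\}. \]
Its \emph{natural measure} is obtained by choosing the $a_j$ independently and uniformly. If the maps $z\mapsto\lambda z+a$, $a\in A$, are words, then $K(\lambda,A)\subset K$. We call $K(\lambda,A)$ \emph{separated} if its images under these maps are disjoint. The natural measure is then Ahlfors regular of dimension $\log|A|/\log(1/|\lambda|)$. We call $K(\lambda,A)$ a \emph{triangle set} if $A$ consists of three non-collinear points.
\end{definition}

\begin{remark}\label{sharp} Let $A=\{0,\ldots,q-1\}^2$ with $q\geq5$, and $K=K(\lambda,A)$. If $\lambda=1/(4q^2)$, then $\dim K\to1$ as $q\to\infty$, but $\dim D(K)\leq\dim(K-K)<1$ because $|A-A|<4q^2$. If $\lambda=1/q^2$, then $\calH^1(K)>0$. Two points whose digits first differ at place $j$ have their distance in $\lambda^j[1-2/q,2q]$, so $D(K)$ misses all the intervals $\lambda^j(2/q,1-2/q)$.
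\end{remark}

\begin{lemma}\label{words} Let $0<r<1/2$. For each $x\in K$ there is a word $z\mapsto\lambda_xz+a_x$ with $r\lesssim|\lambda_x|\leq r$, $a_x\in K$ and $|a_x-x|\leq r$. The multipliers $\lambda_x$ take $\lesssim\log^C(1/r)$ different values.
\end{lemma}

\begin{proof} Take a composition of generators, with ratio at most $r$ and comparable to $r$, whose image of $K$ contains $x$. If it reverses orientation, compose it on the right with a generator that does so too. The multiplier is a product of $\lesssim\log(1/r)$ factors from a fixed finite subset of $\CC$.
\end{proof}

\begin{lemma}\label{sum} Let $s<\dim K$. Then $K$ contains a separated set $K(\lambda,A)$ of dimension greater than $s$. If $K$ is not contained in a line, then $K$ contains the sum of such a set and a triangle set with the same $\lambda$.
\end{lemma}

\begin{proof} Apply Lemma \ref{words} to a maximal $10r$-separated subset of $K$, keep the points with the most common multiplier $\lambda$, and let $A$ consist of their digits. For small $r$ this proves the first claim. For the second, first fix words $f,g,h$ that map $K$ close to three non-collinear points. Then $fgh$, $ghf$ and $hfg$ have a common multiplier $\lambda'$ and a non-collinear digit set $A'$, and $K\supset K(\lambda\lambda',A)+K(\lambda\lambda',\lambda A')$.
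\end{proof}

We record some standard facts. If $\nu$ is a complex measure on $\R^d$ with $\hat\nu\geq0$, and $B$ is any ball of radius $1/r$, then
\begin{equation}\label{F1} \int_B\hat\nu\lesssim r^{-d}|\nu|(B(0,r)). \end{equation}
If $\nu$ is a finite positive measure, then
\begin{equation}\label{F2} \nu(B(x,r))\lesssim r^d\int_{|\xi|\leq1/r}|\hat\nu|. \end{equation}
Both follow by testing against a suitable bump function. For positive measures $\nu,\nu'$ on $\R$ and $u\in\R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS} (\nu*\tilde\nu')(B(u,r))^2\lesssim(\nu*\tilde\nu)(B(0,r))\cdot(\nu'*\tilde\nu')(B(0,r)). \end{equation}
Fix a non-zero, even, smooth function $\psi$ supported in $[-1,1]$, with $\hat\psi\geq0$ and $\hat\psi(0)=0$. Put $\psi_\delta(u)=\delta^{-1}\psi(u/\delta)$. By Calder\'on's formula, a finite measure $\nu$ on $\R$ is the sum of a smooth integrable function and a constant multiple of $\int_0^1\psi_\delta*\nu\,d\delta/\delta$. Hence a bound $\|\psi_\delta*\nu\|_p\lesssim\delta^c$ with $c>0$ implies that $\nu$ has a density if $p=1$, and a continuous density if $p=\infty$.

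\begin{lemma}[Tubes]\label{tubes} Let $\varrho=|\lambda|\leq1/2$, $e_0\in S^1$ and $e_j=(\bar\lambda/\varrho)^je_0$. Let $Y_j$ be independent random points of $B(0,1)$ with $\PP(|e_j\cdot Y_j-u|\leq\varrho)\leq\varrho\Lambda_j$ for all $u$, and put $z_n=\sum_{j<n}\lambda^jY_j$. Suppose that $|\nabla F-e_0|\leq2\varrho$ on $B(0,2)$. Then, for all $t\in\R$, $n_1\leq n_2$, and any fixed values $Y_0,\ldots,Y_{n_1-1}\in B(0,1)$,
\[ \PP\big(|F(z_{n_2})-t|\leq10\varrho^{n_2}\big)\leq\prod_{n_1\leq j<n_2}C\varrho\Lambda_j, \]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof} The event implies that $|F(z_{j+1})-t|\lesssim\varrho^{j+1}$ for every $j<n_2$. Since $F(z_{j+1})=F(z_j)+\varrho^je_j\cdot Y_j+O(\varrho^{j+1})$, this confines $e_j\cdot Y_j$ to an interval of length $O(\varrho)$ determined by $z_j$.
\end{proof}

We will use the lemma when $Y_j$ has law $\alpha*\tilde\alpha$ for a finitely supported probability measure $\alpha$. We may then take $\Lambda_j=\Lambda(e_j)$, where $\Lambda$ is the step function
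\[ \Lambda(e)=1+\varrho^{-1}\sup_u(\alpha*\tilde\alpha)\{z : |e\cdot z-u|\leq\varrho\}. \]
By \eqref{CS} and Fubini's theorem,
\begin{equation}\label{marstrand} \int_{S^1}\Lambda(e)\,de\lesssim1+\iint\frac{d\alpha(a)\,d\alpha(b)}{|a-b|+\varrho}. \end{equation}

\begin{definition}[Trees] Let $d\in\{1,2\}$, let $T\geq2$ be an integer, and let $r_0>\ldots>r_n$ satisfy $T\leq r_j/r_{j+1}\leq T^2$. A \emph{tree} is a set $\Omega$ with a map $Z\colon\Omega\to\R^d$ and successively finer finite partitions into \emph{cells} of levels $0,\ldots,n$. The only cell of level $0$ is $\Omega$, and $\operatorname{diam}Z(Q)\leq r_j$ for each cell $Q$ of level $j$. The \emph{children} of $Q$ are the cells of level $j+1$ inside it. A family of $d+1$ children is \emph{spread} if no strip of width $r_{j+1}$ meets all their images; for $d=1$, a strip is an interval. A probability measure on $\Omega$ \emph{branches at level $j$} if every cell of level $j$ with positive mass divides its mass equally among $d+1$ spread children.
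\end{definition}

\begin{lemma}\label{flat} For each $\kappa>0$ there is $\gamma\in(0,1)$ such that the following holds for all large $T$, with $k=T^{11}$. If a probability measure on a tree branches at all but at most $\gamma n$ of the levels $j<n$, then
\[ r_0^d\int_B\big|\EE[f\exp(2\pi i\xi\cdot Z)]\big|^{2k}\,d\xi\lesssim_{\kappa,T}(r_0/r_n)^\kappa \]
for every function $|f|\leq1$ on $\Omega$ and every ball $B$ of radius $1/r_n$.
\end{lemma}

\begin{proof} Choose $2k$ independent points of $\Omega$ with images $Z_1,\ldots,Z_{2k}$, and let $S=Z_1+\ldots+Z_k-Z_{k+1}-\ldots-Z_{2k}$. By \eqref{F1}, the integral is $\lesssim r_n^{-d}\PP(|S|\leq r_n)$. Let $\calE_a$ be the event that the level $a$ cells of our points contain some $2k$-tuple with $|S|\leq r_n$. These events decrease with $a$, and $|S|\leq(2k+1)r_a$ on $\calE_a$.

Fix an integer $L\geq2+54/\kappa$. Suppose that the measure branches at all levels in $[a,a+L)$, and put $b=10r_{a+L-1}$. If $1/(10r_a)\leq|\xi|\leq1/b$, choose $j\in(a,a+L)$ with $1/r_{j-1}\leq10|\xi|\leq1/r_j$. Pick a point from each of $d+1$ spread children of a level $j$ cell. The values of $\xi\cdot Z$ at these points span an interval of length between $T^{-4}/10$ and $1/10$. Averaging, we see that the characteristic function of $Z$ on any level $a$ cell has modulus at most $1-cT^{-8}$ at $\xi$. For large $T$ we have $(1-cT^{-8})^{2k}\leq T^{-4L}\leq(b/r_a)^d$. So, by \eqref{F2}, given the level $a$ cells, $S$ lies in any one ball of radius $b$ with probability $\lesssim(b/r_a)^d$. The conditional probability of $\calE_{a+L}$ is therefore at most
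\[ Ck^d(b/r_a)^d\leq T^{27}(r_{a+L}/r_a)^d. \]
Now divide the levels into consecutive groups of $L$. At most $\gamma n+1$ groups are incomplete or contain a level without branching, and for them we bound the probability by $1$. This gives
\[ \PP(|S|\leq r_n)\leq(r_n/r_0)^d\,T^{27n/L+4L(\gamma n+1)}. \]
Since $T^n\leq r_0/r_n$, any $\gamma\leq\kappa/(8L)$ will do.
\end{proof}

\begin{lemma}\label{extract} Let $\Omega$ be a non-empty tree whose level $n$ cells are single points. Suppose that a cell of level $j$ has at most $M_j$ children, of which at most $M_j'$ have images meeting any one strip of width $10r_{j+1}$. Then there are a set $J\subset\{0,\ldots,n-1\}$ and a non-empty subset of $\Omega$ whose uniform measure branches at all levels in $J$, such that
\[ |\Omega|\leq2^n\prod_{j\in J}M_j\prod_{j\notin J}M_j'. \]
\end{lemma}

\begin{proof} We select cells from level $n$ up to level $0$, starting with all cells of level $n$. Divide the parents of the selected level $j+1$ cells into two classes, according to whether or not they have $d+1$ spread selected children. Select a class that accounts for at least half of the selected children, and put $j\in J$ if it is the first one.

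A parent in the second class has at most $M_j'$ selected children. Indeed, choose a point in the image of each. For $d=1$, these points are within $3r_{j+1}$ of each other. For $d=2$, either they are collinear, or a triangle of maximal area among them has width at most $3r_{j+1}$ and all the points lie in a similar triangle of twice the size. The inequality follows. Finally, descend from level $0$, keeping $d+1$ spread selected children at the levels in $J$, and one selected child at the other levels.
\end{proof}

\begin{cor}\label{triangle} Let $\nu$ be the natural measure of a triangle set $K(\lambda,A)$. For every $\kappa>0$ there is $k$ such that $\int_B|\hat\nu|^k\lesssim R^\kappa$ for all discs $B$ of radius $R\geq1$. Consequently, $\dim(Y+K(\lambda,A))>1$ for every compact $Y\subset\R^2$ with $\dim Y\geq1$.
\end{cor}

\begin{proof} The natural measure of $K(\lambda^L,A)$ is a convolution factor of $\nu$. For large $L$, it branches at every level of its tree of cylinders, with $r_j=C|\lambda|^{Lj}$ and $T=\lfloor|\lambda|^{-L}\rfloor$. So Lemma \ref{flat} gives the first claim. Take $\kappa=1/2$. The part of $B(0,R)$ where $|\hat\nu|>R^{-1/(4k)}$ has area $\lesssim R^{3/4}$. By Frostman's lemma, $Y$ carries a probability measure $\mu$ with $\int_{B(0,R)}|\hat\mu|^2\lesssim R^{1+1/(4k)}$. Hence $\int_{B(0,R)}|\hat\mu\hat\nu|^2\lesssim R^{1-1/(4k)}$, and $\mu*\nu$ has finite $s$-energy for some $s>1$.
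\end{proof}

\begin{lemma}\label{decay} Let $\kappa,\eta\in(0,1)$, $k\geq1$ and $c=\kappa/(k+4)$. Let $q$ be a positive measure of mass $\lesssim\eta^{-c}$ on a fixed disc, and suppose that $\int_B|\hat q|^k\lesssim\eta^{-\kappa}$ for all discs $B$ of radius $1/\eta$. Then, for all $e\in S^1$ outside $\lesssim\eta^{-4\kappa}$ arcs of length $\eta^{1/2}$, and for $\eta'\sim\eta$,
\[ \hat\psi(\eta'\xi)|\hat q(\xi e)|\lesssim\eta^c(1+\eta|\xi|)^{-2},\qquad\xi\in\R. \]
\end{lemma}

\begin{proof} If $|\hat q(\zeta)|>\eta^c$, then $|\hat q|\geq\eta^c/2$ on a disc of radius $\sim\eta^{2c}$ around $\zeta$. This disc contributes $\gtrsim\eta^\kappa$ to the integral. So such points $\zeta$ meet $\lesssim\eta^{-2\kappa}$ unit squares in each disc $B$, and $\lesssim\eta^{-4\kappa}$ unit squares in $B(0,\eta^{-1-\kappa})$. Discard $e$ if the line $\R e$ meets one of these squares outside $B(0,\eta^{-1/2})$. For the other $e$, the claim holds when $\eta^{-1/2}<|\xi|\leq\eta^{-1-\kappa}$. For smaller $\xi$ use $\hat\psi(\eta'\xi)\lesssim\eta$, and for larger $\xi$ use the rapid decay of $\hat\psi$.
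\end{proof}

\section{The case of general self-similar sets}

The set $K-K$ need not be self-similar, but it has large self-similar subsets. Let $\Gamma\subset\CC\setminus\{0\}$ be the group of ratios of multipliers of words. Put $b=\dim(K-K)$ if $\Gamma$ is discrete, and $b=2\dim K$ otherwise. The Hausdorff and box dimensions of $K$ agree, so $b\geq\dim(K-K)$ in both cases.

\begin{proposition}\label{inside} For every $\eps>0$, the set $K-K$ contains a self-similar set of dimension at least $\min\{1,b\}-\eps$. If $b>1$ and $K$ is not contained in a line, then $K-K$ contains a self-similar set of dimension greater than one.
\end{proposition}

\begin{proof} Suppose first that $\Gamma$ is discrete. Apply Lemma \ref{words} to a finite $r$-dense subset of $K$. The ratios $\lambda_x/\lambda_y$ lie in a finite subset of $\Gamma$ that does not depend on $r$. Clearing denominators, that is, composing on the right with words from a fixed finite list, we can make all the multipliers equal to one number $\lambda$ with $r\lesssim|\lambda|\leq r$. The resulting digit set $A\subset K$ is $3r$-dense in $K$. Let $A'$ be a maximal $10r$-separated subset of $A-A$. Then $K(\lambda,A')\subset K-K$ is separated, and $K-K$ is covered by $|A'|$ discs of radius $16r$. So $\dim K(\lambda,A')\geq b-\eps$ for small $r$.

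Suppose now that $\Gamma$ is not discrete. Its closure is a Lie subgroup of positive dimension, so it contains a curve $z(t)=\exp(tw)$ with $w\neq0$. On a short interval $I$,
\[ |\{t\in I : |x-z(t)y|\leq\delta\}|\lesssim\delta/(|x|+|y|),\qquad(x,y)\in\CC^2\setminus\{0\}. \]
Take $K_1=K(\lambda,A)$ from Lemma \ref{sum}. By the usual energy argument, the inequality above shows that $M_z=K_1-zK_1$ has dimension at least $\min\{1,2\dim K_1\}$ for $z=z(t)$ and almost every $t\in I$. If $b>1$ and $K$ is not contained in a line, we arrange that $\dim K_1>1/2$ and add the triangle set from Lemma \ref{sum} to $M_z$. Then $\dim M_z>1$ by Corollary \ref{triangle}.

In both cases, $M_z$ has the form $K(\lambda,A_z)$, and a translate of it lies in $K-zK$. Its dimension is lower semicontinuous in $z$: it is approximated by the dimensions of separated subsystems (Lemma \ref{sum}), and these stay separated when $z$ moves slightly. So we may take $z=\ell/\ell'\in\Gamma$, where $\ell,\ell'$ are the multipliers of words $f,f'$. It remains to note that $f'(K)-f(K)\subset K-K$ is a similar copy of $K-zK$.
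\end{proof}

Let $U,U'$ be disjoint open discs that meet $K$. We write
\[ E=(K\cap U)-(K\cap U'),\quad D_E=\{|z| : z\in E\},\quad S_E=\{z/|z| : z\in E\}. \]

\begin{lemma}\label{far} Given $e_0\in S_E$ and $\varrho>0$, there are $\ell\neq0$ and $|z_0|>10$ such that $\ell(z_0+K-K)\subset E$, and the functions
\[ F(z)=|z_0+z|\quad\text{and}\quad\Theta(z)=|z_0|\arg(1+z/z_0) \]
satisfy $|\nabla F-e_0|\leq\varrho$ and $|\nabla\Theta-ie_0|\leq\varrho$ on $B(0,2)$.
\end{lemma}

\begin{proof} Let $e_0$ be the direction of $x-y$, where $x\in K\cap U$ and $y\in K\cap U'$. Choose words $f$ and $g$ that map $K$ very close to $x$ and $y$. The words $(fg)^n$ and $(gf)^n$ have a common multiplier $\ell$, and for suitable large $n$ both $|\ell|$ and $\arg\ell$ are as small as we wish. Take $z_0=((fg)^n(0)-(gf)^n(0))/\ell$.
\end{proof}

We need the following case of a theorem of Shmerkin.

\begin{thm}[{\cite[Theorem 6.6]{Sh2}}]\label{shmerkin} Let $\lambda\in(0,1)$ and $A\subset\R$, with $1/\lambda<|A|<\infty$. Suppose that, for some $\beta>0$ and infinitely many $n$, the $|A|^n$ sums $\sum_{j<n}\lambda^ja_j$ are $\beta^n$-separated. Then the natural measure $\nu$ of $K(\lambda,A)$ satisfies $(\nu*\tilde\nu)(B(0,r))\lesssim_\eps r^{1-\eps}$ for all $\eps>0$ and $0<r<1$.
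\end{thm}

\begin{proposition}\label{length} If $K-K$ contains a self-similar set of dimension greater than one, then both $D_E$ and $S_E$ have positive length.
\end{proposition}

\begin{proof} Note that $K$ is not contained in a line. We first check that $S_E$ has positive packing dimension. Choose distinct $x_1,x_2\in K\cap U$, and $y\in K\cap U'$ off the line through them. Near $y$, the map taking $y'$ to the pair of directions of $x_1-y'$ and $x_2-y'$ is bi-Lipschitz. Hence $\dim(S_E\times S_E)>0$, which suffices.

Apply Lemma \ref{sum} to the given subset of $K-K$. We obtain a measure $m=m_1*m_2$ on $K-K$, where $m_1$ is the natural measure of a separated set $K(\lambda_1,A)$ of dimension $s>1$, and $m_2$ is that of a triangle set with the same $\lambda_1$. Let $\kappa=(s-1)/16$. Take $k$ from Corollary \ref{triangle} for $m_2$, and put $c=\kappa/(k+4)$.

For large $L$, let $\lambda=\lambda_1^L$ and $\varrho=|\lambda|$, and let $\alpha$ be the law of $\sum_{j<L}\lambda_1^ja_j$, with independent uniform $a_j\in A$. We claim that $L$ and $e_0\in S_E$ can be chosen so that, in the notation of Lemma \ref{tubes},
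\begin{equation}\label{cocycle} \prod_{j<n}C\Lambda(e_j)\lesssim\varrho^{-cn/3},\qquad n\geq1. \end{equation}
Suppose that $\arg\lambda_1$ is an irrational multiple of $\pi$. By \eqref{marstrand}, $\int\log\Lambda$ is bounded independently of $L$. The $e_j$ equidistribute, so \eqref{cocycle} holds for every $e_0$ once $L$ is large. In the rational case, we pass to an iterate of the system defining $m_1$ and assume that $\lambda_1>0$, so that $e_j=e_0$. The directions $e$ for which $\pi_e$ brings two distinct sums of $n$ digits within $\beta^n$ of each other are covered by $\lesssim|A|^{2n}$ arcs of length $(\beta/\lambda_1)^n$. Letting $\beta\to0$, we see that $\pi_em_1$ satisfies the hypothesis of Theorem \ref{shmerkin} for all $e$ outside a set of packing dimension zero. Choose $e_0\in S_E$ outside this set. Then \eqref{cocycle} holds for large $L$.

Take $F$ from Lemma \ref{far}. Given a small $\delta$, choose $n$ so that $\eta=\varrho^n\sim\delta^{1/3}$. A random point with law $m$ can be written as $z=w+\lambda^{2n}z'$, where $z'$ has law $m$ and is independent of $w$. Linearising $F$ at $w$ causes an error $O(\eta^4)=O(\eta\delta)$, so the image measure $Fm$ satisfies
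\[ \|\psi_\delta*Fm\|_1\lesssim\eta+\EE\|\psi_{\eta'}*\pi_{e(w)}m\|_1. \]
Here $e(w)$ is the direction of $\bar\lambda^{2n}\nabla F(w)$, and $\eta'=\delta\eta^{-2}|\nabla F(w)|^{-1}\sim\eta$. Since $|e(w)-e_{2n}|\leq2\varrho$, it follows from \eqref{F1}, Lemma \ref{tubes} and \eqref{cocycle} that
\[ \int_I|\hat m_1(\xi e(w))|^2\,d\xi\lesssim\prod_{2n\leq j<3n}C\Lambda(e_j)\lesssim\eta^{-c} \]
for every interval $I$ of length $1/\eta$. Apply Lemma \ref{decay} to $m_2$. If $e(w)$ avoids the exceptional arcs, Plancherel's theorem gives $\|\psi_{\eta'}*\pi_{e(w)}m\|_2^2\lesssim\eta^c$. The function has bounded support, so its $L^1$ norm is $\lesssim\eta^{c/2}$. For all other $w$, that norm is $\lesssim1$. Each exceptional arc confines $z$ to a tube of width $\lesssim\eta^{1/2}$, which has $m$-measure $\lesssim\eta^{(s-1)/2}=\eta^{8\kappa}$. Altogether,
\[ \|\psi_\delta*Fm\|_1\lesssim\eta+\eta^{c/2}+\eta^{4\kappa}. \]
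So $Fm$ has a density, and $D_E\supset|\ell|F(K-K)$ has positive length. For $S_E$, repeat the argument with $\Theta$ and $ie_0$ in place of $F$ and $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}] As $D(K)$ is a Lipschitz image of $K-K$, we have $\dim D(K)\leq\min\{1,\dim(K-K)\}\leq\min\{1,b\}$. Conversely, $\dim D(K)\geq\min\{1,\dim M\}$ for every self-similar $M\subset K-K$. This is clear if $M$ lies on a line, and otherwise it follows from Theorem \ref{barany}, applied to a piece of $M$ away from the origin. So $\dim D(K)=\min\{1,b\}$ by Proposition \ref{inside}, and (a) follows. Under the hypothesis of (c), the moduli of the elements of $\Gamma$ are dense in $(0,\infty)$, so $b=2\dim K$. The claims on positive length follow from Propositions \ref{inside} and \ref{length}. Finally, if $K$ is not contained in a line, it contains a triangle set. So $\dim K\geq1$ implies $\dim(K-K)>1$, by Corollary \ref{triangle}.
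\end{proof}

\section{The case with positive length}

From now on $\calH^1(K)>0$. We will show that $D_E$ contains an interval for every choice of the discs $U,U'$. Taking small discs around two given points of $K$ then shows that every non-zero distance, and hence also $0$, lies in the closure of the interior of $D(K)$. If $K$ lies on a line, the claim follows from Steinhaus' theorem, because $K\cap U$ and $K\cap U'$ have positive length. So assume that $K$ does not lie on a line. By \S4, the set $S_E$ then has positive length.

\begin{lemma}\label{regular} There is a compact set $K^*\subset K$, carrying a measure $\mu$, such that the following holds for all $x\in K^*$ and $0<r\leq1$. We have $\mu(B(x,r))\sim r$, and for every line $L$ there is $y\in K^*\cap B(x,r)$ with $\dist(y,L)\gtrsim r$.
\end{lemma}

\begin{proof} A self-similar set of dimension $s$ and positive $\calH^s$ measure is Ahlfors $s$-regular \cite[Corollary 3.1]{FF}. So if $\dim K=1$, we can take $K^*=K$: the second property holds because $K\cap B(x,r)$ contains a copy of $K$ of size $\sim r$. If $\dim K>1$, take a separated set $K(\lambda,A)\subset K$ of dimension greater than one. After iterating, $A$ contains a non-collinear triple $A'$, and $3<1/|\lambda|<|A|$. Choose $A_j\in\{A,A'\}$ so that $\prod_{j<n}|A_j|\sim|\lambda|^{-n}$ for all $n$, and let $K^*=\{\sum\lambda^ja_j : a_j\in A_j\}$.
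\end{proof}

Divide a half-open square $P$ of side at most one into $N^2$ equal squares. Let $X(P,N)\subset\{0,\ldots,N-1\}^2$ be the set of positions of those that meet $K^*$. By regularity, a disc of radius $R\geq1$ contains $\lesssim R$ points of $X(P,N)$. In particular, $|X(P,N)|\lesssim N$.

\begin{lemma}\label{squares} The following statements hold uniformly in $P$, $P'$ and $N$.
\begin{itemize}
\item[(i)] For some $c>0$, a strip of width one contains $\lesssim N^{1-c}$ points of $X(P,N)$.
\item[(ii)] For every $\kappa>0$ there is $k$ such that, for all $X\subset X(P,N)$,
\[ \int_{|\zeta|\leq2N}\Big|\frac1N\sum_{x\in X}\exp(2\pi i\zeta\cdot x/N)\Big|^{2k}\,d\zeta\lesssim N^\kappa. \]
\item[(iii)] There is $\sigma\in(0,1)$ with the following property. Call a pair $(x,y)\in X(P,N)\times X(P',N)$ \emph{popular} if more than $N^{1-\sigma}$ pairs in this product have the difference $x-y$. For large $N$, there are at most $N^{2-\sigma}$ popular pairs.
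\end{itemize}
\end{lemma}

\begin{proof} (i) Let $P$ have side $r$. Let $Y$ be the part of $K^*\cap P$ within distance $w=3r/N$ of a line $L$, and let $Y(\rho)$ be its $\rho$-neighbourhood. For $\rho\leq r$, take a maximal $\rho$-separated set $\{x_i\}\subset Y$. With a small constant $c_0$, each disc $B(x_i,\rho/4)$ contains a point $y_i\in K^*$ with $\dist(y_i,L)\geq4c_0\rho$. If $c_0\rho\geq w$, the discs $B(y_i,c_0\rho)$ are disjoint subsets of $Y(\rho)\setminus Y(c_0\rho)$. By regularity, they carry a fixed proportion of $\mu(Y(\rho))$. Iterating from $\rho=r$ gives $\mu(Y(w))\lesssim rN^{-c}$. So $Y$ meets $\lesssim N^{1-c}$ of the small squares.

(ii) Let $T$ be large, and let $T^n\leq N<T^{n+1}$. For each $x\in X$, choose a point of $K^*$ in the corresponding square. Group these points by the $T$-adic subsquares of $P$. This makes $X$ a tree, with $Z(x)=x/N$ and $r_j=5T^{-j}$. After splitting $X$ into $O_T(1)$ parts, we may assume that the level $n$ cells are single points. Lemma \ref{extract} applies to every subset, with $M_j=CT$ and $M_j'=CT^{1-c}$. For a subset with at least $(T/2)^n$ points, it yields $T^{c(n-|J|)}\leq(4C)^n$. If $T$ is large enough, Lemma \ref{flat} therefore applies to the extracted set. Remove such sets one by one until fewer than $(T/2)^n$ points remain. The remaining points contribute at most $2^{-n}$ to the normalised sum, and $N^22^{-2kn}\lesssim1$ for $k=T^{11}$. The triangle inequality in $L^{2k}$ gives (ii).

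(iii) Let $g$ and $g'$ be the normalised sums in (ii) for $X(P,N)$ and $X(P',N)$, and take $\kappa=1/2$. On $[0,N]^2$ we have $|g|\lesssim1$ and $\int|g|^2\lesssim N$, and the set where $|g|>N^{-1/(8k)}$ has area $\lesssim N^{3/4}$. So $\int|g|^4\lesssim N^{1-3\sigma}$ with $\sigma=1/(12k)$, and likewise for $g'$. If $r(v)$ counts the pairs with difference $v$, then
\[ \sum_vr(v)^2=N^2\int_{[0,N]^2}|g|^2|g'|^2\lesssim N^{3-3\sigma}. \]
Hence there are $\lesssim N^{2-2\sigma}$ popular pairs.
\end{proof}

\subsection*{The constants} We choose them in the following order.
\begin{itemize}
\item[(1)] Let $\kappa_1=\sigma/32$. Take $k_1$ from Lemma \ref{squares}(ii) for $\kappa=\kappa_1/2$, and put $c_1=\kappa_1/(k_1+4)$.
\item[(2)] Take $\gamma_*$ from Lemma \ref{flat} for $\kappa=c_1/4$, and put $\gamma=\sigma\gamma_*/20$.
\item[(3)] Let $T$ be an integer, large in terms of $K^*$, the constants above, and the length of $S_E$. Put $k=T^{11}$ and $c_2=c_1/(8k)$, and fix an integer $p\geq10/c_2$.
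\item[(4)] Choose $\eps>0$ small, then $\tau>0$ small, and finally an integer $h$ large, each in terms of everything before it. Put $N=T^h$.
\end{itemize}

\subsection*{The measure} Apply Lemma \ref{words}, with $r=1/N$, to a maximal $10/N$-separated subset of $K^*$, and keep the most common multiplier $\lambda$. We obtain a digit set $A\subset K$ with $K(\lambda,A)\subset K$ and
\[ 1/N\lesssim\varrho:=|\lambda|\leq1/N,\qquad h^{-C}N\leq|A|\lesssim N. \]
Exponents of $h$ may depend on the constants in (1)--(3), but not on those in (4). Let $\alpha$ be the uniform probability measure on $A$. Each $a\in A$ lies within $1/N$ of the point of $K^*$ that it came from. For $0\leq i\leq h$, let $P_i(a)$ be the $T$-adic subsquare of $[-1/2,1/2)^2$ of side $T^{-i}$ containing that point. Note that $P_h(a)$ determines $a$. Write $X(P)=X(P,T)$, and let $x_i(a)\in X(P_i(a))$ be the position of $P_{i+1}(a)$ in $P_i(a)$.

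\begin{definition}[Bad levels] A square $P$ is \emph{$e$-bad} if more than $T^{1+\gamma}$ pairs $(x,y)\in X(P)^2$ satisfy $|e\cdot(x-y)|\leq1$. A level $i\in\{0,\ldots,h-1\}$ is \emph{$e$-bad} for $(a,b)\in A^2$ if $P_i(a)$ or $P_i(b)$ is $e$-bad, or if $(x_i(a),x_i(b))$ is popular in $X(P_i(a))\times X(P_i(b))$. Let $\beta_e(a,b)$ be the number of $e$-bad levels, and $\bar\beta(e)$ its mean over $A^2$.
\end{definition}

\begin{lemma}\label{direction} There is $e_0\in S_E$ such that the directions $e_j=(\bar\lambda/\varrho)^je_0$ satisfy, for all large $n$,
\[ \sum_{j<n}\bar\beta(e_j)\leq\frac{\gamma hn}{20}\qquad\text{and}\qquad\prod_{j<n}\Lambda(e_j)\leq h^{Cn}. \]
\end{lemma}

\begin{proof} By regularity, $\sum_{x,y\in X(P)}(1+|x-y|)^{-1}\lesssim T\log T$. So a given square is $e$-bad only for a set of $e$ of length $\lesssim T^{-\gamma}\log T\leq1/\log T$. By Lemma \ref{squares}(iii), at most $(CT)^{2h}T^{-\sigma|J|}$ pairs $(a,b)$ are popular at all levels of a given set $J$. Sum over $J$. For a large constant $C'$ independent of $T$, we find that at most $2^{-h}N^2\leq|A|^2/h$ pairs are popular at more than $C'h/\log T$ levels. Thus $\int\bar\beta\lesssim h/\log T$, with a constant independent of $T$. Also, \eqref{marstrand} gives $\int\Lambda\lesssim(N/|A|)\log N$, so $\int\log\Lambda\leq C\log h$.

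By Birkhoff's theorem, the averages of $\bar\beta$ and $\log\Lambda$ along the orbit of $e_0$ converge almost everywhere to functions with the same integrals. Since $T$ is large, Markov's inequality shows that the $e_0$ violating the lemma have length less than that of $S_E$.
\end{proof}

Fix this $e_0$, and take $\ell$, $z_0$, $F$ and $\Theta$ from Lemma \ref{far}. Define the weights
\[ W_j(a,b)=(1-\tau)^{\beta_{e_j}(a,b)}, \]
and let $\bar W_j$ be the mean of $W_j$ over $A^2$. By Jensen's inequality,
\begin{equation}\label{jensen} \bar W_j\geq(1-\tau)^{\bar\beta(e_j)}\geq(1-\tau)^h. \end{equation}
Under the probability $\PP$, let the pairs $(a_j,b_j)$, $j\geq0$, be independent, with laws $\bar W_j^{-1}W_j\,d(\alpha\times\alpha)$. Under $\PP_0$, let them be independent and uniform. Put
\[ z_n=\sum_{j<n}\lambda^j(a_j-b_j),\qquad z=\lim_{n\to\infty}z_n\in K-K, \]
and note that $|z-z_n|\leq\varrho^n$. A \emph{string} is a sequence $(a_j,b_j)_{n_1\leq j<n_2}$. Its \emph{bad levels} are the numbers $jh+i$ such that $i$ is $e_j$-bad for $(a_j,b_j)$.

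Our goal is to prove that, for some $c>0$ and all small $\delta$,
\begin{equation}\label{goal} |\EE\,\psi_\delta(F(z)-t)|\lesssim\delta^c,\qquad t\in\R. \end{equation}
The law of $F(z)$ then has a continuous density. It is carried by the compact set $F(K-K)$, which must therefore contain an interval. So does $D_E\supset|\ell|F(K-K)$.

The next lemma says that the weights do little harm to the positivity of the Fourier transform of $\alpha*\tilde\alpha$.

\begin{lemma}\label{majorant} We have $W_j/\bar W_j\leq N^\eps$. Moreover, there are measures $q_j$ with $0\leq q_j\leq N^\eps\,\alpha*\tilde\alpha$ such that
\[ \big|\EE\exp(-2\pi i\zeta\cdot(a_j-b_j))\big|\leq\hat q_j(\zeta),\qquad\zeta\in\R^2. \]
\end{lemma}

\begin{proof} Whether the level $i$ is $e_j$-bad for $(a,b)$ depends only on the data $(X(P_i(a)),x_i(a))$ and $(X(P_i(b)),x_i(b))$. Together, these take at most $M=(2^{T^2}T^2)^2$ values. So the indicator of this event is a sum of at most $M$ products $f(a)g(b)$ of indicator functions. Multiplying out the $h$ factors of $W_j$, we get
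\[ W_j(a,b)=\sum_\iota c_\iota f_\iota(a)g_\iota(b),\qquad\sum_\iota|c_\iota|\leq(1+M\tau)^h, \]
with indicator functions $f_\iota,g_\iota$. Let
\[ q_j=\frac1{2\bar W_j}\sum_\iota|c_\iota|\big((f_\iota\alpha)*\widetilde{(f_\iota\alpha)}+(g_\iota\alpha)*\widetilde{(g_\iota\alpha)}\big). \]
The Fourier bound follows from $2|uv|\leq|u|^2+|v|^2$. The other bounds follow from \eqref{jensen}, once $\tau$ is so small that $(1+M\tau)/(1-\tau)\leq T^\eps$.
\end{proof}

Let $q_{n_1,n_2}$ be the convolution, over $n_1\leq j<n_2$, of the images of $q_j$ under multiplication by $\lambda^j$. It is a positive measure on $B(0,\varrho^{n_1})$ with non-negative Fourier transform.

Fix $t\in\R$ and a small $\delta$. Let $n$ be the largest multiple of $2p$ with $\varrho^{10n}\geq\delta$, and put
\[ \eta=\varrho^n,\qquad\text{so that}\qquad\delta\leq\eta^{10}\lesssim\delta. \]
From here on, the constants implicit in $\lesssim$ may depend on everything fixed before $t$ and $\delta$. We write $a\lessapprox b$ for $a\lesssim\eta^{-C\eps}b$, where $C$ does not depend on the constants in (4). Thus $N^{\eps n}\lessapprox1$, and $h^{Cn}\lessapprox1$ because $h$ is large.

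Let $0\leq n_1\leq n_2\leq10n$. Lemmas \ref{tubes} and \ref{direction} give, for any values of the first $n_1$ pairs,
\begin{equation}\label{tube0} \PP_0\big(|F(z_{n_2})-t|\leq10\varrho^{n_2}\mid(a_j,b_j)_{j<n_1}\big)\leq h^{Cn}\varrho^{n_2-n_1}. \end{equation}
This holds for every $t$, and also for $\pi_e$ in place of $F$ when $|e-e_0|\leq\varrho$. By Lemma \ref{majorant}, the corresponding $\PP$-probabilities are $\lessapprox\varrho^{n_2-n_1}$, and
\begin{equation}\label{tubeq} q_{n_1,n_2}\{x : |e\cdot x-u|\leq10\varrho^{n_2}\}\lessapprox\varrho^{n_2-n_1},\qquad u\in\R,\ |e-e_0|\leq\varrho. \end{equation}
Each string indexed by $[n_1,n_2)$ has $\PP$-probability $\lessapprox\varrho^{2(n_2-n_1)}$.

\begin{lemma}\label{ball} Consider the strings indexed by $[n_1,n_2)$ with at most $2\gamma h(n_2-n_1)$ bad levels. At most $\varrho^{-(1-\sigma/2)(n_2-n_1)}$ of them have $\sum\lambda^j(a_j-b_j)$ in a given disc of radius $10\varrho^{n_2}$.
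\end{lemma}

\begin{proof} Let $L=h(n_2-n_1)$, and fix the set of bad levels, in one of at most $2^L$ ways. Reveal the positions $(x_i(a_j),x_i(b_j))$ level by level. The disc and the earlier positions determine $x_i(a_j)-x_i(b_j)$ up to an absolute number of choices. This leaves at most $CT$ choices for the pair at a bad level, and at most $CT^{1-\sigma}$ at any other level, where the pair is not popular. The total is at most $(2C)^LT^{(1-\sigma+2\gamma\sigma)L}\leq T^{(1-\sigma/2)L}$.
\end{proof}

\subsection*{Lines through a point} For a string $w$ indexed by $[0,5n)$, let $z(w)$ be the corresponding value of $z_{5n}$, and let $e_w=\nabla F(z(w))\in S^1$. Let $\Omega$ be the set of those $w$ that have fewer than $\gamma hn$ bad levels and satisfy $|F(z(w))-t|\leq10\eta^5$. By \eqref{tube0}, $|\Omega|\lessapprox\eta^{-5}$.

\begin{proposition}\label{bush} There is a set $\Omega_0\subset\Omega$ with $|\Omega_0|\lessapprox\eta^{c_2-5}$ and the following property. Let $6n\leq n_2\leq7n$, and write $G_e=\psi_\delta*\pi_eq_{n_2,10n}$. Then, for every $v\in\R^2$ with $10\varrho^{n_2}\leq|v|\leq2\eta^6$,
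\[ \sum_{w\in\Omega\setminus\Omega_0}\varrho^{n_2}|G_{e_w}(e_w\cdot v)|\lessapprox\eta^{c_2-5}. \]
\end{proposition}

\begin{proof} Let $q$ be the image of $q_{9n,10n}$ under dilation by $\eta^{-9}$. Put $\eta'=\delta\eta^{-9}\sim\eta$ and $g_e=\psi_{\eta'}*\pi_eq$. Then $g_e$ is supported in $[-2,2]$, and
\begin{equation}\label{Gg} G_e(e\cdot v)=\eta^{-9}\int g_e\big(\eta^{-9}e\cdot(v-x)\big)\,dq_{n_2,9n}(x). \end{equation}
For $|e-e_0|\leq\varrho$, the bound \eqref{tubeq} shows that $g_e(u)$ is Lipschitz in $(e,u)$ with constant $\lessapprox1/\eta$, and that
\begin{equation}\label{gL1} \hat g_e\geq0,\qquad\int\hat g_e=g_e(0)\lessapprox1. \end{equation}

\emph{Step 1: Fourier decay.} Each digit is within $3/N$ of a corner of its square $P_h(a)$. So Lemma \ref{squares}(ii) and \eqref{F2} show that $(\alpha*\tilde\alpha)^{*k_1}$ gives mass at most $h^CN^{\kappa_1/2-2}$ to every disc of radius $10k_1\varrho$. Revealing one digit at a time, we get $q^{*k_1}(B(0,\eta))\lessapprox\eta^{2-\kappa_1/2}$. By \eqref{F1}, $\int_B\hat q^{\,k_1}\lesssim\eta^{-\kappa_1}$ for all discs $B$ of radius $1/\eta$. The mass of $q$ is $\lessapprox1$, so Lemma \ref{decay} gives
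\begin{equation}\label{gsup} \hat g_e(\xi)\lesssim\eta^{c_1}(1+\eta|\xi|)^{-2} \end{equation}
for all $e$ outside $\lesssim\eta^{-\sigma/8}$ arcs of length $\eta^{1/2}$.

If $w\in\Omega$ and $e_w$ lies in a given arc, then both polar coordinates of $z_0+z(w)$ are known up to $O(\eta^{1/2})$. By Lemma \ref{ball}, there are $\lesssim\eta^{-1/2+\sigma/4}$ choices for the first $n/2$ pairs of $w$. By \eqref{tube0}, each choice has $\lessapprox\eta^{-9/2}$ continuations in $\Omega$. So \eqref{gsup} holds for $e=e_w$ with $\lessapprox\eta^{\sigma/8-5}$ exceptions $w$. We place them in $\Omega_0$.

\emph{Step 2: the directions branch.} We make $\Omega$ a tree with $L=5hn$ levels and with the map $Z(w)=\Theta(z(w))\in\R$. For $0\leq i<h$, a cell of level $jh+i$ is specified by the first $j$ pairs and the squares $P_i(a_j)$ and $P_i(b_j)$. The scales are $r_{jh+i}=20\varrho^jT^{-i}$.

A child of such a cell $Q$ is specified by the positions $x=x_i(a_j)$ and $y=x_i(b_j)$. On that child,
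\[ z(w)=z_Q+\lambda^jT^{-i-1}(x-y)+O(\varrho^jT^{-i-1}), \]
where $z_Q$ depends only on $Q$. Recall that $|\nabla F-e_0|\leq\varrho\leq1/T$. So the condition $|F(z(w))-t|\leq10\eta^5$ determines $e_j\cdot(x-y)$ up to $O(1)$. If $Z(w)$ is also confined to an interval of length $10r_{jh+i+1}$, then $x-y$ itself is determined up to $O(1)$. These constants are absolute.

Take any subset of $\Omega$ with at least $(T/2)^L$ elements. At least $(T/4)^L$ of them have the same set of bad levels, and we apply Lemma \ref{extract} to these. At the bad levels, of which there are at most $\gamma L$, take $M_l=M_l'=CT^2$. At the other levels, neither square is $e_j$-bad and the pair $(x,y)$ is not popular. So the previous paragraph and \eqref{CS} allow $M_l=CT^{1+\gamma}$ and $M_l'=CT^{1-\sigma}$. Here $C$ does not depend on $T$. We obtain
\[ (T/4)^L\leq(2C)^L\,T^{(1+2\gamma)L}\,T^{-\sigma(L-|J|-\gamma L)}. \]
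As $T$ is large, this gives $L-|J|\leq4\gamma L/\sigma=\gamma_*hn$.

Starting from the strings that survived Step 1, remove the extracted sets one by one until fewer than $(T/2)^L\leq\eta^{1/\log T-5}$ strings remain. Place these in $\Omega_0$, which then has the required size. Now $\Omega\setminus\Omega_0$ is a disjoint union of sets $\Omega'$, and the uniform measure on each $\Omega'$ branches at all but at most $\gamma_*hn$ levels.

\emph{Step 3: the gain.} Fix one of the sets $\Omega'$ and a vector $y$ with $\eta^7\leq|y|\leq3\eta^6$. Write $u(w)=\eta^{-9}e_w\cdot y$. We claim that
\begin{equation}\label{gain} \sum_{w\in\Omega'}|g_{e_w}(u(w))|\lessapprox\eta^{c_2}\,|\{w\in\Omega' : |u(w)|\lesssim1\}|. \end{equation}
Choose a level $l$ with $r_l\sim\eta^9/|y|$. Then $\eta^3\lesssim r_l\lesssim\eta^2$, so $l+hn\leq L$. Note that $r_{l+hn}=\eta r_l$. Let $Q$ be a level $l$ cell of $\Omega'$. We may assume that $|u(w_0)|\leq2$ for some $w_0\in Q$, since otherwise $Q$ contributes nothing. In particular, $y$ is almost orthogonal to $e_{w_0}$. We have
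\[ e_w=\frac{z_0}{|z_0|}\exp\big(iZ(w)/|z_0|\big), \]
so Taylor's formula gives
\[ u(w)=u_0+sZ(w)+O(\eta^2),\qquad w\in Q, \]
with constants $u_0$ and $s$ such that $|s|\sim1/r_l$. Thus $|u|\lesssim1$ throughout $Q$. Also $|e_w-e_{w_0}|\lesssim\eta^2$. Writing $g=g_{e_{w_0}}$, we may therefore replace $g_{e_w}(u(w))$ by $g(u_0+sZ(w))$, with an error $\lessapprox\eta$.

Let $f(w)$ be the sign of $g(u_0+sZ(w))$, and let $\varphi(\xi)$ be the mean of $f\exp(2\pi i\xi sZ)$ over $Q$. By Fourier inversion,
\[ \frac1{|Q|}\sum_{w\in Q}|g(u_0+sZ(w))|\leq\int\hat g(\xi)|\varphi(\xi)|\,d\xi. \]
Apply Lemma \ref{flat} to the tree $Q$, between the levels $l$ and $l+hn$. It gives $\int_I|\varphi|^{2k}\lesssim\eta^{-c_1/4}$ for every interval $I$ of length $1/\eta$. So the set where $|\varphi|>\eta^{c_2}$ meets each such interval in measure $\lesssim\eta^{-c_1/4-2kc_2}=\eta^{-c_1/2}$. Use \eqref{gsup} on this set and \eqref{gL1} on its complement. We get $\int\hat g|\varphi|\lessapprox\eta^{c_1/2}+\eta^{c_2}$. Summing over $Q$ proves \eqref{gain}.

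To finish, apply \eqref{gain} to the vectors $y=v-x$ in \eqref{Gg}. This is allowed because $|x|\leq\varrho^{n_2}$ and $|v|\geq10\varrho^{n_2}$. Summing over the sets $\Omega'$ and using \eqref{tubeq}, we find
\begin{align*} \sum_{w\in\Omega\setminus\Omega_0}|G_{e_w}(e_w\cdot v)|&\lessapprox\eta^{c_2-9}\sum_{w\in\Omega}q_{n_2,9n}\{x : |e_w\cdot(v-x)|\lesssim\eta^9\}\\
&\lessapprox\eta^{c_2-5}\varrho^{-n_2}.\qedhere \end{align*}
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}] We prove \eqref{goal}. Only the event $|F(z)-t|\leq\delta$ matters, and on it $|F(z_j)-t|\leq2\varrho^j$ for all $j\leq10n$.

Let $\calB$ be the event that the first $10n$ pairs have at least $\gamma hn$ bad levels. By \eqref{jensen} and Lemma \ref{direction}, we have $\prod_{j<10n}W_j/\bar W_j\leq(1-\tau)^{\gamma hn/2}$ on $\calB$. So \eqref{tube0} gives
\[ \EE\big[\mathbf{1}_{\calB}|\psi_\delta(F(z)-t)|\big]\lesssim(1-\tau)^{\gamma hn/2}h^{Cn}\leq\exp(-\tau\gamma hn/4), \]
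because $h$ was chosen after $\tau$. This is bounded by a positive power of $\delta$.

Divide $[6n,7n)$ into $p$ equal intervals. Call one of them \emph{clean} if the string it indexes has fewer than $\gamma hn/p$ bad levels. Let $\calE_i$ be the event that the first $5n$ pairs have fewer than $\gamma hn$ bad levels and the $i$th interval is the first clean one. These events are disjoint, and the complement of their union lies in $\calB$. So it suffices to bound
\[ I_i=\EE\big[\mathbf{1}_{\calE_i}\psi_\delta(F(z)-t)\big] \]
for each $i$. Let the $i$th interval be $[n_1,n_2)$, and put $\Delta=\varrho^{n_2-n_1}=\eta^{1/p}$.

Condition on the first $n_1$ pairs. We may assume that they are compatible with $\calE_i$, that $|F(z_{n_1})-t|\leq2\varrho^{n_1}$, and that the first $5n$ of them form a string $w\in\Omega$. Write $e=e_w$. Then
\[ F(z)=F(z_{n_1})+e\cdot(z-z_{n_1})+O(\eta^{11}). \]
By the tube bound for $\pi_e$, dropping the error term changes the conditional expectation by $\lessapprox\eta\varrho^{-n_1}$. Let $J$ be the conditional expectation after this change.

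Let $\nu$ be the law of $y=z_{n_2}-z_{n_1}$, restricted to the event that $[n_1,n_2)$ is clean and $|F(z_{n_1})+e\cdot y-t|\leq2\varrho^{n_2}$. No other strings contribute to $J$. The tube bound and Lemma \ref{ball} give
\[ \nu(\R^2)\lessapprox\Delta,\qquad\sup_y\nu(B(y,10\varrho^{n_2}))\lessapprox\Delta^{1+\sigma/2}. \]
The tail $z-z_{n_2}$ is independent of the first $n_2$ pairs, and its characteristic function is bounded in modulus by $\hat q_{n_2,10n}$. Hence $|J|\leq\int\hat G_e(\xi)|\hat\nu(\xi e)|\,d\xi$, with $G_e$ as in Proposition \ref{bush}. Since $\hat G_e\geq0$, the Cauchy--Schwarz inequality yields
\[ |J|^2\leq G_e(0)\iint G_e(e\cdot(y-y'))\,d\nu(y)\,d\nu(y'). \]
By \eqref{tubeq}, $|G_e|\leq G_e(0)\lessapprox\varrho^{-n_2}$. Let $V$ be the set of all differences $v$ of two possible values of $z_{n_2}-z_{n_1}$ with $|v|\geq10\varrho^{n_2}$. It does not depend on the conditioning, it lies in $B(0,2\eta^6)$, and $|V|\leq|A|^{4n/p}\leq\Delta^{-5}$. Put
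\[ H(w)=\max_{v\in V}\varrho^{n_2}|G_{e_w}(e_w\cdot v)|\lessapprox1. \]
Splitting the double integral at $|y-y'|=10\varrho^{n_2}$, we obtain
\[ |J|\lessapprox\varrho^{-n_2}\Delta\,\big(\Delta^{\sigma/2}+H(w)\big)^{1/2}=\varrho^{-n_1}\big(\Delta^{\sigma/2}+H(w)\big)^{1/2}. \]
By Proposition \ref{bush} and the choice of $p$,
\[ \sum_{w\in\Omega}H(w)\lessapprox|\Omega_0|+\Delta^{-5}\eta^{c_2-5}\lessapprox\eta^{c_2/2-5}. \]

It remains to undo the conditioning. Each $w\in\Omega$ has probability $\lessapprox\eta^{10}$. Given $w$, the event $|F(z_{n_1})-t|\leq2\varrho^{n_1}$ has probability $\lessapprox\varrho^{n_1}\eta^{-5}$. Using $|\Omega|\lessapprox\eta^{-5}$ and the Cauchy--Schwarz inequality once more, we conclude that
\[ |I_i|\lessapprox\eta^5\sum_{w\in\Omega}\big(\eta+\Delta^{\sigma/4}+H(w)^{1/2}\big)\lessapprox\eta^{\sigma/(4p)}+\eta^{c_2/4}. \]
The exponents $\sigma/(4p)$ and $c_2/4$ were fixed before $\eps$, so they absorb the factor $\eta^{-C\eps}$. This proves \eqref{goal}, and with it the theorem.
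\end{proof}

\section{Open problems}

\begin{itemize}
\item[(i)] Does $\dim(K-K)>1$ imply that $D(K)$ contains an interval? A first case is that of a set $K$, not contained in a line, with $\dim K=1$ and $\calH^1(K)=0$. Theorem \ref{general} gives positive length there, but Lemma \ref{regular} is not available.
\item[(ii)] Do Theorems \ref{main} and \ref{general} hold in $\R^d$ for $d\geq3$? Our proofs use the commutativity of planar rotations, starting with Lemma \ref{words}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ARW} \textsc{A. Algom, F. Rodriguez Hertz and Z. Wang}: \emph{Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035
\bibitem{Ba} \textsc{B. B\'ar\'any}: \emph{On some non-linear projections of self-similar sets in $\R^3$}, Fund. Math. \textbf{237} (2017), arXiv:1503.00891
\bibitem{BLZ} \textsc{M. Bond, I. {\L}aba and J. Zahl}: \emph{Quantitative visibility estimates for unrectifiable sets in the plane}, Trans. Amer. Math. Soc. \textbf{368} (2016)
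\bibitem{BIY} \textsc{W. Burstein, A. Iosevich and A. Yavicoli}: \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867
\bibitem{DZ} \textsc{S. Dyatlov and J. Zahl}: \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016)
\bibitem{Fa} \textsc{K. Falconer}: \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985)
\bibitem{FF} \textsc{\'A. Farkas and J. M. Fraser}: \emph{On the equality of Hausdorff measure and Hausdorff content}, J. Fractal Geom. \textbf{2} (2015), arXiv:1411.0867
\bibitem{GIOW} \textsc{L. Guth, A. Iosevich, Y. Ou and H. Wang}: \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020)
\bibitem{Ho} \textsc{M. Hochman}: \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014)
\bibitem{HS} \textsc{M. Hochman and P. Shmerkin}: \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012)
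\bibitem{ILL} \textsc{K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta}: \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789
\bibitem{JS} \textsc{X. Jin and T. Sahlsten}: \emph{Absolute continuity of projections and dimension conservation for self-similar sets and measures}, arXiv:2609.29301
\bibitem{Kh} \textsc{O. Khalil}: \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527
\bibitem{MS} \textsc{P. Mattila and P. Sj\"olin}: \emph{Regularity of distance measures and sets}, Math. Nachr. \textbf{204} (1999)
\bibitem{NPS} \textsc{F. Nazarov, Y. Peres and P. Shmerkin}: \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. \textbf{187} (2012)
\bibitem{OA} \textsc{OpenAI}: \emph{The Falconer distance conjecture in all dimensions}, preprint (2026), github.com/openai/math
\bibitem{Or} \textsc{T. Orponen}: \emph{On the distance sets of self-similar sets}, Nonlinearity \textbf{25} (2012), arXiv:1110.1934
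\bibitem{PS} \textsc{Y. Peres and P. Shmerkin}: \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009)
\bibitem{RaS} \textsc{M. Rams and K. Simon}: \emph{The dimension of projections of fractal percolations}, J. Stat. Phys. \textbf{154} (2014), arXiv:1306.3841
\bibitem{RS} \textsc{E. Rossi and P. Shmerkin}: \emph{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. \textbf{36} (2020)
\bibitem{Sh1} \textsc{P. Shmerkin}: \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014)
\bibitem{Sh2} \textsc{P. Shmerkin}: \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. \textbf{189} (2019)
\bibitem{SW} \textsc{P. Shmerkin and H. Wang}: \emph{On the distance sets spanned by sets of dimension $d/2$ in $\R^d$}, Geom. Funct. Anal. \textbf{35} (2025)
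\bibitem{Yu} \textsc{H. Yu}: \emph{Missing digits points near manifolds}, arXiv:2309.00130
\end{thebibliography}
\end{document}
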